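\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the Guillemin--Wang theorem]
{A short proof of the inverse spectral theorem of Guillemin and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act isometrically on a Riemannian manifold, and let $V$ be an
invariant potential. Guillemin and Wang showed that, under suitable
hypotheses, $V$ can be recovered from the equivariant spectrum of
$\hbar^2\Delta+V$ by a generalized Legendre transform. We give a short proof,
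which yields a closed formula for $V$. Rayleigh's principle takes the place of
the equivariant trace formula, and one inequality takes the place of the
Lagrangian geometry. By a separate argument we prove their theorem on
$\CP^n$ with its hypotheses removed: the equivariant spectrum determines every
invariant potential if $n\ge2$, and determines it up to reflection if $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold on which an $n$-torus $G$, with Lie
algebra $\g$, acts effectively by isometries. Let $V:M\to\R$ be smooth and
invariant, with $V\to+\infty$ at infinity if $M$ is not compact. We consider
the Friedrichs extension of
\[
P=\hbar^2\Delta+V,\qquad \Delta\ge0,\quad \hbar=1/N .
\]
A weight $k\in\g^*$ defines the character $\chi_k(\exp\xi)=e^{ik(\xi)}$, and
$P$ preserves
\[
L^2(M)_k=\{u\in L^2(M)\mid u(gm)=\chi_k(g)u(m)\}.
\]
The \emph{equivariant spectrum} is the list of eigenvalues of $P$, with
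multiplicities, on each of these spaces, for all large integers $N$. We write
$\lambda(k,\hbar)$ for the lowest eigenvalue on $L^2(M)_k$.

By the principal orbit theorem \cite[Ch.~IV]{Br}, the set $M_0$ where $G$ acts
freely is open and dense, and $X=M_0/G$ is a connected manifold. We regard
invariant functions as functions on $X$. Let $\xi_M$ be the vector field
generated by $\xi\in\g$, and for $\alpha\in\g^*$ put
\begin{gather}
W(m,\alpha)=\sup_{\xi\in\g}\big(2\alpha(\xi)-|\xi_M(m)|^2\big)\in[0,+\infty],
\label{W}\\
V_\alpha=V+W(\cdot,\alpha),\qquad c(\alpha)=\inf_X V_\alpha .\label{c}
\end{gather}
For $m\in M_0$, $W(m,\cdot)$ is the quadratic form dual to
$\xi\mapsto|\xi_M(m)|^2$. Thus $W$ is smooth on $X\times\g^*$, and $V_\alpha$
is the effective potential of classical mechanics \cite[\S4.5]{AM}.

The main theorem of Guillemin and Wang \cite[\S\S1, 3]{GW} says that $c$ is a
spectral invariant, and that $c$ determines $V$ if $W$ generates a canonical
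transformation and each $V_\alpha$ has a unique, non-degenerate minimum. We
state these hypotheses for a connected open set $Y\subset X$ and a nonempty
open set $U\subset\g^*$.
\begin{enumerate}
\item[(a)] The rule
\[
\gamma\big(x,-\partial_xW(x,\alpha)\big)
=\big(\alpha,\partial_\alpha W(x,\alpha)\big),\qquad (x,\alpha)\in Y\times U,
\]
defines a diffeomorphism between open subsets of $T^*Y$ and $T^*U$.
\item[(b)] For $\alpha\in U$, the minimum of $V_\alpha$ on $M$ is attained on a
single orbit $\sigma(\alpha)$. This orbit is a point of $Y$ and a
non-degenerate critical point of $V_\alpha|_Y$.
\end{enumerate}
We will show that $c$ is continuous, that
\begin{equation}\label{limit}
c(\alpha)=\lim_{\hbar\to0}\lambda(\alpha/\hbar,\hbar)
\end{equation}
for rational $\alpha$, and that under (a) and (b)
\begin{equation}\label{inv}
V(x)=\max_{\alpha\in U}\big(c(\alpha)-W(x,\alpha)\big)
\end{equation}
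on $\sigma(U)$. Moreover $\gamma$ maps the graph of $dV$ over $\sigma(U)$ onto
the graph of $dc$ over $U$, and $\sigma(U)=Y$ as soon as $\gamma$ is defined
along the graph of $dV|_Y$.

The statement in \cite[(1.17a), (1.17b)]{GW} is the case in which $Y=X$ and
$\gamma$ is defined on all of $T^*X$ (see also Remark \ref{free}). We allow
open subsets because the examples require them. For instance, $W$ is even in
$\alpha$, so (a) cannot hold with $U=\g^*$.

The model case is $M=\mathbb C^n$, with $x_i=|z_i|^2$ and
$W=\sum\alpha_i^2/x_i$. Take $Y=U=(0,\infty)^n$. Then (a) holds, and the
domain of $\gamma$ consists of the covectors with positive components. If
$V(x)$ is convex, then $V_\alpha$ has positive definite Hessian and (b) holds.
So if in addition $\partial V/\partial x_i>0$ for all $i$, formula \eqref{inv}
gives $V$ everywhere. This is the inverse result of Dryden, Guillemin and
Sena-Dias \cite{DGS}.

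The proof in \cite{GW}, like that of the non-abelian version \cite{GW2}, reads
$c$ off from an equivariant trace formula \cite{DGS}. That formula rests on
symplectic reduction, the semi-classical functional calculus and stationary
phase. The graph of $dV$ is then obtained as the image of a Lagrangian
submanifold. We need only Rayleigh's principle, a tubular neighborhood of an
orbit and the implicit function theorem. The two ideas involved are classical.
Formula \eqref{limit} is an equivariant form of the variational argument which
shows that the ground state energy tends to $\min V$. Formula \eqref{inv} is
Moreau's generalized conjugation \cite{Mo}, known in optimal transport as the
$c$-transform, and the way we differentiate it is standard there \cite{GM}.

We prove \eqref{limit} in \S2 and \eqref{inv} in \S3, and these two sections
contain the whole proof of the main theorem. In \S4 we turn to the principal
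application in \cite{GW}, its Theorem 4.6 on $\CP^n$. The region in that
theorem can be larger than the set of minimum points, and an example shows that
$c$ need not determine $V$ there. We therefore prove it, in a stronger form,
from the exact eigenvalues. For the remaining examples in \cite{GW} we make no
claim away from the minimum points.

\section{The effective potential and the lowest eigenvalue}

We will use the following construction twice. Suppose $W(m,\alpha)<\infty$. By
\eqref{W}, $\alpha(\xi)=0$ whenever $\xi_M(m)=0$. Hence
$\omega_0(\xi_M)=\alpha(\xi)$ defines an invariant one-form on the orbit $Gm$,
and $|\omega_0|^2=W(m,\alpha)$. Let $r$ be the nearest point projection of a
small invariant tubular neighborhood onto $Gm$, and put $\omega=r^*\omega_0$.
Since $r$ is equivariant, $\omega(\xi_M)=\alpha(\xi)$ on the whole tube. Along
the orbit, $dr$ is an orthogonal projection. Therefore
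\begin{equation}\label{omega}
W(\cdot,\alpha)\le|\omega|^2\ \text{ on the tube, with equality on }Gm .
\end{equation}

\begin{lemma}\label{cont}
We have $c(\alpha)=\min_M V_\alpha$, and $c$ is continuous on $\g^*$. If
$\alpha_j\to\alpha$ and $m_j$ minimizes $V_{\alpha_j}$, then a subsequence of
$(m_j)$ converges to a minimum point of $V_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{W}, $V_\alpha(m)$ is lower semicontinuous in $(m,\alpha)$, and
$V_\alpha\ge V$. So $V_\alpha$ attains its minimum on $M$. Applying
\eqref{omega} at a minimum point and using the density of $M_0$, we see that
this minimum equals $c(\alpha)$.

By \eqref{c}, $c$ is an infimum of continuous functions, so it is upper
semicontinuous. Hence $V(m_j)\le c(\alpha_j)$ is bounded above, and $m_j\to m$
along a subsequence. Along it,
\[
c(\alpha)\le V_\alpha(m)\le\liminf c(\alpha_j)\le\limsup c(\alpha_j)\le
c(\alpha).
\]
As the sequence $\alpha_j\to\alpha$ was arbitrary, the remaining assertions
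follow.
\end{proof}

\begin{theorem}\label{bottom}
Let $\alpha$ be a rational multiple of a weight. Then \eqref{limit} holds, the
limit being taken over those $\hbar=1/N$ for which $\alpha/\hbar$ is a weight.
Hence the equivariant spectrum determines $c$ on all of $\g^*$.
\end{theorem}

\begin{proof}
By Rayleigh's principle, $\lambda(\alpha/\hbar,\hbar)$ is the infimum of
\[
\int_M\big(\hbar^2|du|^2+V|u|^2\big)
\]
over the functions $u\in C_0^\infty(M)$ of weight $\alpha/\hbar$ and norm one.
Such a function satisfies $\hbar\,du(\xi_M)=i\alpha(\xi)u$, so
\[
2\alpha(\xi)|u|^2\le2\hbar|du|\,|\xi_M|\,|u|\le\hbar^2|du|^2+|\xi_M|^2|u|^2 .
\]
By \eqref{W} the integrand is at least $c(\alpha)|u|^2$ on $M_0$, and hence on
$M$. Thus $\lambda(\alpha/\hbar,\hbar)\ge c(\alpha)$.

Conversely, let $m\in M_0$. On the tube about $Gm$ define
$e(m')=\chi_{\alpha/\hbar}(g)$, where $r(m')=gm$. Then $e$ has weight
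$\alpha/\hbar$, $|e|=1$ and $\hbar\,de=ie\,\omega$. Take $u=\psi e$, where
$\psi$ is a smooth real invariant function of norm one, compactly supported in
the tube and independent of $\hbar$. This gives
\[
\lambda(\alpha/\hbar,\hbar)\le\int_M(V+|\omega|^2)\psi^2+\hbar^2\int_M|d\psi|^2 .
\]
Let $\hbar\to0$, and then shrink the support of $\psi$ to $Gm$. By
\eqref{omega}, $\limsup\lambda(\alpha/\hbar,\hbar)\le V_\alpha(m)$. Taking the
infimum over $m$ proves \eqref{limit}. The last assertion follows because $c$
is continuous.
\end{proof}

\begin{remark}\label{free}
In \cite{GW} the minimum is taken over $X$, under the standing assumption that
$G$ acts freely on the level set $\phi^{-1}(\alpha)$ of the moment map
$\phi:T^*M\to\g^*$. This is the same as minimizing over $M$, as we do in (b).
Indeed, if $W(m,\alpha)<\infty$, then $\omega_m$ lies in $\phi^{-1}(\alpha)$
and is fixed by the stabilizer of $m$, so that assumption forces $m\in M_0$.
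\end{remark}

\section{The inversion formula from a single inequality}

By the definition of $c$,
\begin{equation}\label{ineq}
V(x)+W(x,\alpha)-c(\alpha)\ge0\qquad\text{on }X\times\g^*,
\end{equation}
with equality exactly when $x$ minimizes $V_\alpha$. So \eqref{inv} holds, with
no further hypothesis, at every $x$ that minimizes some $V_\alpha$ with
$\alpha\in U$. It remains to locate these points.

\begin{theorem}\label{main}
Assume \textup{(a)} and \textup{(b)}. Then $c$ is smooth on $U$, the set
$\sigma(U)$ is open, and $\gamma$ maps the graph of $dV|_{\sigma(U)}$ onto the
graph of $dc|_U$. The equivariant spectrum determines $\sigma(U)$, and
determines $V$ on this set by \eqref{inv}. Finally, $\sigma(U)=Y$ if and only
if the domain of $\gamma$ contains the graph of $dV|_Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{cont} and uniqueness of the minimum, $\sigma$ is continuous. By
non-degeneracy and the implicit function theorem it is smooth, and hence so is
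$c(\alpha)=V_\alpha(\sigma(\alpha))$. The left side of \eqref{ineq} has a
minimum at $(x,\alpha)=(\sigma(\alpha),\alpha)$, so both of its partial
derivatives vanish there. Thus $dV=-\partial_xW$ and $dc=\partial_\alpha W$ at
this point, which says that
\begin{equation}\label{graph}
\gamma\big(x,dV(x)\big)=\big(\alpha,dc(\alpha)\big)
\qquad\text{for }x=\sigma(\alpha).
\end{equation}
This is the assertion about graphs. It exhibits $\sigma(\alpha)$ as the base
point of $\gamma^{-1}(\alpha,dc(\alpha))$. So by Theorem \ref{bottom} the
equivariant spectrum determines $\sigma$, and \eqref{inv} then gives $V$ on
$\sigma(U)$.

Let $Y'$ be the open set of $x\in Y$ for which $\gamma(x,dV(x))$ is defined,
and let $a(x)\in U$ be the base point of this covector. By \eqref{graph},
$\sigma(U)\subset Y'$ and $a\circ\sigma=\mathrm{id}$. So $\sigma$ is an
immersion, and $\sigma(U)$ is open because $\dim Y=\dim U$ by (a). Also
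\[
\sigma(U)=\{x\in Y'\mid\sigma(a(x))=x\}
\]
is closed in $Y'$. Since $Y$ is connected, $\sigma(U)=Y$ if and only if
$Y'=Y$.
\end{proof}

\section{Inverse spectral results for complex projective space}

Let $M=\CP^n$ carry a Fubini--Study metric, and let $G$ rotate the coordinates
$z_1,\dots,z_n$ of $[z_0:\dots:z_n]$. We take $|z|=1$ and put $x_i=|z_i|^2$.
Then $X$ is the open simplex with coordinates $x_1,\dots,x_n$, we have
$x_0=1-x_1-\dots-x_n$, and the Riemannian volume pushes forward to a multiple
of $dx$. Theorem 4.6 of \cite{GW} states that the equivariant spectrum
determines $V$ on $\mathcal R=\{x_0<\frac12\}$, provided that
\begin{equation}\label{hyp}
V\text{ is strictly convex, and }\ \partial_iV<0\ \text{ on }\{x_0=\tfrac12\}
\ \text{ for }1\le i\le n .
\end{equation}

The argument given there uses only the function $c$, and this is not enough.
The potential
\[
V=\big(x_1+\dots+x_n-\tfrac34\big)^2+\tfrac14\big(x_1^2+\dots+x_n^2\big)
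\]
satisfies \eqref{hyp}. In the normalization of \cite{GW},
$W=\frac12\sum_{i=0}^n\alpha_i^2/x_i$ with
$\alpha_0=-\alpha_1-\dots-\alpha_n$. Put $\theta_i=|\alpha_i|/x_i$. At a
critical point of $V_\alpha$ we have $2\partial_iV=\theta_i^2-\theta_0^2$. If
$x_1>\frac34$, this gives $\theta_1>\theta_i$ for all $i\ne1$, and hence the
contradiction
\[
0<x_1\theta_1=|\alpha_1|\le\sum_{i\ne1}|\alpha_i|\le(1-x_1)\theta_1 .
\]
So no $V_\alpha$ has a minimum point in $\{x_1>\frac34\}\subset\mathcal R$.
Adding to $V$ a small nonnegative bump function supported in this open set
preserves \eqref{hyp} and, by Lemma \ref{cont}, does not change $c$.

We will instead fix the weight and continue analytically in the coupling
constant $\hbar^{-2}$. Analyticity in $\hbar$ and the first variation of an
eigenvalue were used by Guillemin and Hezari \cite{GH} to separate potentials
with the same semi-classical expansions (see also \cite{We}). Hall \cite{Ha}
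has studied the recovery of a potential from its ground state energy as a
function of the coupling. For earlier results on rotation invariant potentials
on spheres, see \cite{Gu,Ca}.

From now on $V$ and $\widetilde V$ are smooth invariant potentials with the
same equivariant spectrum, and $A_k$ is the restriction of $\Delta$ to
$L^2(M)_k$.

\begin{lemma}\label{coupling}
For every weight $k$ and every $t\in\R$, the operators $A_k+tV$ and
$A_k+t\widetilde V$ have the same eigenvalues, with multiplicities.
\end{lemma}

\begin{proof}
Write $A=A_k$, let $b>0$ bound $|V|$ and $|\widetilde V|$, and put
\[
F(s,t)=\tr e^{-s(A+tV)}-\tr e^{-s(A+t\widetilde V)},\qquad
\re s>0,\quad t\in\mathbb C .
\]
By assumption $F(s,N^2)=0$ for all $N\ge N_0$. In the Dyson series
\[
e^{-s(A+tV)}=\sum_{j\ge0}(-st)^j\int
e^{-\tau_0sA}Ve^{-\tau_1sA}\cdots Ve^{-\tau_jsA}\,d\tau_1\cdots d\tau_j
\]
the integral is over the simplex $\tau_i\ge0$, $\tau_0+\dots+\tau_j=1$, of
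volume $1/j!$. H\"older's inequality for Schatten norms \cite[Ch.~2]{Si}, with
exponents $1/\tau_i$, bounds the trace norm of the integrand by
$b^j\tr e^{-(\re s)A}$. Since $\tr e^{-\varepsilon\Delta}=O(\varepsilon^{-n})$
as $\varepsilon\to0$, it follows that $F$ is entire in $t$ and
\[
|F(s,t)|\le C(\re s)^{-n}e^{b|s||t|},\qquad 0<\re s\le1 .
\]

Fix $t\in\R$, and let $L\ge N_0$ be an integer with $L^2\ge|t|$. Apply the
maximum principle on $|z|\le20L^2$ to the entire function
\[
z\mapsto F(s,z)\Big/\prod_{L<N\le2L}(z-N^2).
\]
Each of the $L$ factors has modulus at most $5L^2$ at $z=t$, and at least
$16L^2$ on the boundary circle. As $5/16<1/e$, we get
\[
|F(s,t)|\le C(\re s)^{-n}\exp\big(20b|s|L^2-L\big).
\]
For small $|s|$ we may take $L=\lfloor1/(40b|s|)\rfloor$, and then the exponent
is at most $-L/2$. If $s=1/w$ with $\re w\ge1$, then $|w|^{-2}\le\re s\le1$.
Hence $h(w)=F(1/w,t)$, which is holomorphic for $\re w>0$, satisfies
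\[
|h(w)|\le C'|w|^{2n}e^{-|w|/(80b)},\qquad\re w\ge1 .
\]
But a bounded holomorphic function on this closed half-plane which is not
identically zero has $\int_\R\log|h(1+iy)|\,(1+y^2)^{-1}dy>-\infty$
\cite[Ch.~II, \S4]{Ga}. So $h\equiv0$. The two heat traces therefore agree for
all $s>0$, and so do the eigenvalues.
\end{proof}

\begin{lemma}\label{moments}
Let $f=V-\widetilde V$ and $\Phi(x)=(x_0x_1,\dots,x_0x_n)$. Then
$\Phi_*(f\,dx)=0$.
\end{lemma}

\begin{proof}
The eigenspaces of $\Delta$ are the spaces of harmonic polynomials of bidegree
$(p,p)$ in $(z,\bar z)$, restricted to $|z|=1$, and the eigenvalue increases
strictly with $p$ \cite[Ch.~III]{BGM}. Let $k\in\mathbb Z_{\ge0}^n$ and
$|k|=\sum k_i$. A monomial of bidegree $(p,p)$ and weight $k$ has $p\ge|k|$,
with equality only for
\[
\varphi_k=z_1^{k_1}\cdots z_n^{k_n}\bar z_0^{\,|k|},
\]
which is harmonic. So the lowest eigenvalue of $A_k$ is simple, with
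eigenfunction $\varphi_k$. The lowest eigenvalue of $A_k+tV$ therefore has
derivative $\int V|\varphi_k|^2\big/\int|\varphi_k|^2$ at $t=0$. Since
$|\varphi_k|^2=\prod_i(x_0x_i)^{k_i}$, Lemma \ref{coupling} shows that all
moments of the compactly supported signed measure $\Phi_*(f\,dx)$ vanish. By
the Weierstrass approximation theorem, this measure is zero.
\end{proof}

\begin{theorem}\label{cpn}
If $n\ge2$, then $\widetilde V=V$. If $n=1$, then either $\widetilde V=V$ or
$\widetilde V(x_1)\equiv V(1-x_1)$. In particular, for every $n$, two
potentials which satisfy \eqref{hyp} and have the same equivariant spectrum
are equal on all of $\CP^n$.
\end{theorem}

\begin{proof}[Proof for $n\ge2$]
The components of $\Phi$ add up to $x_0(1-x_0)$, so $\Phi$ is injective on each
of the subsets $\{x_0>\frac12\}$ and $\{x_0<\frac12\}$ of $X$. By Lemma
\ref{moments}, the restrictions of $f\,dx$ to these two sets have opposite
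push-forwards, and hence the same total variation. This is the case $j=0$ of
\[
\int_{\{x_j>1/2\}}|f|\,dx=\frac12\int_X|f|\,dx,\qquad j=0,\dots,n .
\]
The other cases follow because permutations of $z_0,\dots,z_n$ are isometries
that permute the weight spaces. The $n+1\ge3$ sets $\{x_j>\frac12\}$ are
disjoint, so $f=0$.
\end{proof}

\begin{proof}[Proof for $n=1$]
The conclusion of Lemma \ref{coupling} is unaffected by scaling the metric, so
we may take $M$ to be the unit sphere. In the coordinate $y$ defined by
$2x_1-1=\tanh y$, the metric is $\rho\,(dy^2+d\theta^2)$ with
$\rho=\cosh^{-2}y$, and the reflection $x_1\mapsto1-x_1$ is $y\mapsto-y$. Put
$q=\rho V$. Lemma \ref{moments} now says that $f$ is odd in $y$. So the
equivariant spectrum determines the even part of $q$, and hence the real part
of its Fourier transform $\hat q$.

For $k\ge1$ the operator $A_k=\rho^{-1}(k^2-\partial_y^2)$ is positive and
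invertible, and its inverse has kernel $e^{-k|y-y'|}/2k$ with respect to
$\rho(y')\,dy'$. We apply the Birman--Schwinger principle. The operator
$T=A_k^{-1/2}VA_k^{-1/2}$ is compact and self-adjoint, and $A_k^{-1/2}$ maps
$\ker(1+tT)$ isomorphically onto $\ker(A_k+tV)$. So by Lemma \ref{coupling}
the equivariant spectrum determines the nonzero eigenvalues of $T$, with
multiplicities, and therefore
\[
4k^2\tr T^2=4k^2\tr\big((A_k^{-1}V)^2\big)
=\iint e^{-2k|y-y'|}q(y)q(y')\,dy\,dy' .
\]
The right side equals $2\int_0^\infty e^{-2ky}R(y)\,dy$, where
$R(y)=\int q(y+y')q(y')\,dy'$ is even, continuous and integrable. By the
Weierstrass theorem in the variable $e^{-2y}$, these numbers determine $R$, and
hence $\widehat R=|\hat q|^2$.

Thus $(\im\hat q)^2$ is determined. Since $q$ decays exponentially, $\im\hat q$
is real analytic on $\R$, so it is determined up to one overall sign. Changing
this sign replaces $q(y)$ by $q(-y)$, which gives the stated alternative.
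Finally, the reflection reverses the sign of $dV/dx_1$ at $x_1=\frac12$, so it
is excluded when both potentials satisfy \eqref{hyp}.
\end{proof}

\end{document}
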